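# Sharp sparse reconstruction bounds for dependent spins and for critical percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galicza and Pete proved that a set of density $\delta$ of independent spins explains at most a fraction $\delta$ of the variance, or of the entropy, of any transitive function. We extend this to arbitrary joint laws. The bound becomes $(1+4\|\rho\|)\delta$, where $\rho$ is a matrix of pairwise conditional correlations, and it is optimal up to the factor 4. For ferromagnetic Ising models we find the exact constant in the variance bound: it is the susceptibility. We also show that, for critical percolation on the triangular lattice, the largest clue that a set of density $\delta$ has about a crossing is of order exactly $\delta^{5/4}$, as Galicza and Pete suggested.

## 1. Introduction

Let $X=(X_i)_{i\in V}$ be a finite family of random variables with joint law $\mu$, and let $\mathcal F_U=\sigma(X_i:i\in U)$. For nonconstant $f\in L^2(\mu)$ put
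$$\operatorname{clue}(f\mid U)=\frac{\operatorname{Var}\mathbb E[f\mid\mathcal F_U]}{\operatorname{Var}f},\qquad \operatorname{clue}^I(f\mid U)=\frac{I(f(X):X_U)}{H(f(X))},$$
the second for finite state spaces. Random sets $\mathcal U\subseteq V$ are always independent of $X$. Their *revealment* is $\delta(\mathcal U)=\max_i\mathbb P(i\in\mathcal U)$. We call $(\mu,f)$ *transitive* if both are invariant under a group acting transitively on $V$. For a vector $w$ we write $w(U)=\sum_{i\in U}w_i$. Matrix norms are $\ell^2$ operator norms.

### Previous results

The main theorem of Galicza and Pete [GP1, Theorems 1.1 and 1.2] says that for **product measures**
$$\operatorname{clue}(f\mid U)\le \frac{|U|}{|V|}\ \text{ if }(\mu,f)\text{ is transitive},\qquad \mathbb E\operatorname{clue}(f\mid\mathcal U)\le\delta(\mathcal U)\ \text{ for every } f. \tag{1}$$
They prove the transitive bound for entropy as well, and derive both versions from Shapley's theorem on convex games [Sh].

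The best results I know for **dependent spins** are in their sequel [GP2]. *Sparse reconstruction* means that sets of vanishing density have clue bounded away from zero. The sequel rules this out in particular classes of models, including:

- Markov fields on boxes and tori with strong spatial mixing;
- bounded-degree Ising models in the tree uniqueness regime;
- the high-temperature Curie–Weiss model.

It also shows that sparse reconstruction is possible for transitive Ising models with diverging susceptibility. For the critical planar Ising model on $n^2$ sites, it obtains reconstruction from $\gg n^{1/4}$ spins, but non-reconstruction only from $\ll n^{1/8}$ spins. The approximate Shearer inequalities for spin systems [CP, CCP] give bounds of the form $1-(1-\delta)/C$, which do not vanish with $\delta$ when $C>1$.

For **percolation crossings**, [GP1, Theorem 1.3] rules out sparse reconstruction. Optimizing the last inequality of that proof gives clue $O(\delta^{1/5})$ for sets of density $\delta$. On the triangular lattice a subsquare has clue $\delta^{5/4+o(1)}$ [GPS], and [GP1, Section 7] suggests that this is the best possible.

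### New results

For $i\ne j$, let $\rho_{ij}$ be the least number such that
$$|\mathbb E[gg']|\le\rho_{ij}\|g\|_2\|g'\|_2$$
whenever $S\subseteq V\setminus\{i,j\}$, $g\in L^2(\mathcal F_{S\cup\{i\}})$, $g'\in L^2(\mathcal F_{S\cup\{j\}})$ and $\mathbb E[g|\mathcal F_S]=\mathbb E[g'|\mathcal F_S]=0$. This is the worst-case conditional maximal correlation of two single spins, studied by Peyre [Pe].

For entropy we use a similar coefficient. Regard a law $\pi$ of two finite-valued variables as a matrix indexed by the supports of its marginals, and set
$$\Delta(\pi)=\max_{x,x',y,y'}\log\frac{\pi(x,y)\pi(x',y')}{\pi(x,y')\pi(x',y)},$$
with $\Delta(\pi)=\infty$ if some entry is zero. Let $\tau_{ij}$ be the maximum of $\tanh(\Delta(\pi)/4)$ over all conditional laws $\pi$ of $(X_i,X_j)$ given $X_S=x_S$, where $S\subseteq V\setminus\{i,j\}$. Set $\rho_{ii}=\tau_{ii}=0$.

**Theorem 1 (arbitrary measures).**

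(a) For every $\mu$ and $f$ there is a probability vector $p$ on $V$ such that $\operatorname{clue}(f\mid U)\le(1+4\|\rho\|)\,p(U)$ for all $U$. Consequently
$$\mathbb E\operatorname{clue}(f\mid\mathcal U)\le(1+4\|\rho\|)\,\delta(\mathcal U),$$
and if $(\mu,f)$ is transitive then
$$\operatorname{clue}(f\mid U)\le(1+4\|\rho\|)\frac{|U|}{|V|}.$$

(b) For finite state spaces, the same statements hold for $\operatorname{clue}^I$ with $\tau$ in place of $\rho$. Moreover, for every $\nu\ll\mu$, the relative entropies of the marginals satisfy
$$\mathbb E\,D(\nu_{\mathcal U}\|\mu_{\mathcal U})\le(1+4\|\tau\|)\,\delta(\mathcal U)\,D(\nu\|\mu).$$

For product measures $\rho=\tau=0$, and we recover (1) exactly. The theorem assumes no Markov property, geometry or monotonicity, and the correlations need not be small.

Next consider the ferromagnetic Ising model on $\{-1,1\}^V$,
$$\mu(\sigma)\propto\exp\Big(\sum_{\{i,j\}}J_{ij}\sigma_i\sigma_j+\sum_ih_i\sigma_i\Big),\qquad J_{ij}\ge0,\quad h_i\in\mathbb R.$$
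Let $G_{ij}=\langle\sigma_i\sigma_j\rangle_{h=0}$ and $\chi=\|G\|$. For transitive couplings, $\chi=\sum_jG_{ij}$ is the usual susceptibility.

**Theorem 2 (Ising models).**

(a) For all $h$, $f$ and $\mathcal U$ we have $\mathbb E\operatorname{clue}(f\mid\mathcal U)\le\chi\,\delta(\mathcal U)$. The entropy bounds of Theorem 1(b) hold with constant $4\chi-3$.

(b) If $h=0$, the constant $\chi$ is attained, for every choice of $J$. In this case $\chi=1+\|\rho\|$, so the number 4 in Theorem 1(a) cannot be replaced by any number below 1.

(c) If $h=0$ and $J$ is invariant under a transitive group, then for $1\le k\le|V|$ and $x=\chi k/|V|$,
$$\frac{x}{1+x}\le\max_{f\text{ invariant}}\ \max_{|U|=k}\operatorname{clue}(f\mid U)\le\min(1,x).$$

The lower bound in (c) is a quantitative form of a result of [GP2]; the upper bound is the new part. Together they show that a sequence of transitive zero-field ferromagnets admits sparse reconstruction **if and only if** $\chi\to\infty$.

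On the critical torus $\mathbb Z_n^2$ one has $G_{ij}\asymp(1+\operatorname{dist}(i,j))^{-1/4}$ [Wu, DHN], so $\chi\asymp n^{7/4}$. The maximal clue of $k$ spins about an invariant function is therefore of order $\min(1,k/n^{1/4})$. Thus on the torus the threshold is $n^{1/4}$, the upper end of the range left open in [GP2].

Finally, let $f_n$ be the indicator of a left-right crossing in critical percolation. We use the square $[0,n]^2$ for site percolation on the triangular lattice, and the $n\times(n-1)$ rectangle for bond percolation on $\mathbb Z^2$.

**Theorem 3 (percolation).** On the triangular lattice, uniformly in $1\le m\le n^2$,
$$\max_{|U|\le m}\operatorname{clue}(f_n\mid U)\asymp(m/n^2)^{5/4}.$$
On $\mathbb Z^2$ there are $C,\varepsilon>0$ such that $\operatorname{clue}(f_n\mid U)\le C(|U|/n^2)^{1+\varepsilon}$ for all $n$ and $U$.

## 2. Almost convex games

A *game* is a nondecreasing function $v:2^V\to\mathbb R$ with $v(\emptyset)=0$. Write $S+i$ for $S\cup\{i\}$, and $\partial_iv(S)=v(S+i)-v(S)$. A vector $w\ge0$ *dominates* $v$ if $v(U)\le w(U)$ for all $U$.

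Let $\Gamma$ be a nonnegative matrix with zero diagonal and all row sums at most $\gamma$. Call $v$ *$\Gamma$-convex* if, for all $S$ and all distinct $i,j\notin S$,
$$v(S+i)+v(S+j)-v(S+i+j)-v(S)\le\Gamma_{ij}\,\partial_iv(S)+\Gamma_{ji}\,\partial_jv(S). \tag{2}$$

**Theorem 4.** Every $\Gamma$-convex game $v$ is dominated by some $w$ with $w(V)\le(1+4\gamma)\,v(V)$.

For $\Gamma=0$ this is Shapley's theorem that a convex game has a nonempty core. The proof is a self-improvement argument. Any dominating vector controls the failure of superadditivity, and this control in turn bounds the mass of the best dominating vector.

**Lemma 5.** If $v$ is $\Gamma$-convex and $w$ dominates $v$, then for all $A,B\subseteq V$,
$$v(A)+v(B)-v(A\cup B)\le w(A\cap B)+2\sum_{i\in A}\sum_{j\in B}(\Gamma_{ij}w_i+\Gamma_{ji}w_j).$$

*Proof.* For $i\in A\setminus B$ put $d_i=\sum_{j\in B}\Gamma_{ij}$. For $j\in B\setminus A$ put $d_j=\sum_{i\in A}\Gamma_{ji}$. Let
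$$S=(A\cap B)\cup\{i\in A\triangle B:d_i>1/2\}.$$
List $A\setminus S=\{i_1,\dots,i_p\}$ and $B\setminus S=\{j_1,\dots,j_q\}$, each in nonincreasing order of $d$. Define
$$F(k,l)=v(S\cup\{i_1,\dots,i_k\}\cup\{j_1,\dots,j_l\}),$$
$$a_k=F(k,0)-F(k-1,0),\qquad b_l=F(0,l)-F(0,l-1),$$
$$e_{kl}=F(k,l)-F(k-1,l)-F(k,l-1)+F(k-1,l-1).$$
(This two-parameter bookkeeping is inspired by Peyre's tensorization argument [Pe].) Write $e^{\pm}_{kl}$ for the positive and negative parts of $e_{kl}$. Telescoping gives
$$F(k,l-1)-F(k-1,l-1)\le a_k+\sum_{l'}e^+_{kl'},\qquad F(k-1,l)-F(k-1,l-1)\le b_l+\sum_{k'}e^+_{k'l}.$$
The right side of (2) is nonnegative, so (2) implies
$$e^-_{kl}\le\Gamma_{i_kj_l}\Big(a_k+\sum_{l'}e^+_{kl'}\Big)+\Gamma_{j_li_k}\Big(b_l+\sum_{k'}e^+_{k'l}\Big).$$
Sum over $k,l$ and use $d_{i_k},d_{j_l}\le1/2$:
$$\sum_{k,l}e^-_{kl}\le\sum_kd_{i_k}a_k+\sum_ld_{j_l}b_l+\sum_{k,l}e^+_{kl}.$$
By monotonicity $v(A)\le F(p,0)$ and $v(B)\le F(0,q)$. Also $v(A\cup B)=F(p,q)$. Hence
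$$v(A)+v(B)-v(A\cup B)\le v(S)-\sum_{k,l}e_{kl}\le v(S)+\sum_kd_{i_k}a_k+\sum_ld_{j_l}b_l. \tag{3}$$

Each set $A_t=\{i\in A\setminus S:d_i>t\}$ is an initial segment of our list. Since $w$ dominates $v$,
$$\sum_kd_{i_k}a_k=\int_0^{1/2}\big(v(S\cup A_t)-v(S)\big)\,dt\le\frac{w(S)-v(S)}2+\sum_{i\in A\setminus S}d_iw_i.$$
The same holds for $B$. So the right side of (3) is at most
$$w(S)+\sum_{i\in(A\cup B)\setminus S}d_iw_i\le w(A\cap B)+2\sum_{i\in A\triangle B}d_iw_i.\qquad\square$$

*Proof of Theorem 4.* Assume $v(V)>0$ and put $\kappa=1+4\gamma$. For a game $u$, let $\lambda(u)$ be the least total mass of a vector dominating $u$.

For each $S$, the function $v^S(U)=v(S\cup U)-v(S)$ is again a $\Gamma$-convex game. Let $\Lambda$ be the maximum of $\lambda(v^S)/v^S(V)$ over the sets $S$ with $v^S(V)>0$, and let $T_0$ attain it. Then $1\le\Lambda<\infty$, and $\lambda(v^S)\le\Lambda v^S(V)$ for every $S$. It suffices to prove $\Lambda\le\kappa$.

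By linear programming duality there are weights $\alpha_U\ge0$, indexed by nonempty sets, with
$$\sum_{U\ni i}\alpha_U\le1\ \text{ for all }i,\qquad\sum_U\alpha_Uv^{T_0}(U)=\Lambda v^{T_0}(V).$$
Put $\delta=1/\sum_U\alpha_U$. Let $\mathcal U_1,\mathcal U_2,\dots$ be independent random sets with $\mathbb P(\mathcal U_m=U)=\delta\alpha_U$. Each has revealment at most $\delta$. Define
$$T_m=T_0\cup\mathcal U_1\cup\dots\cup\mathcal U_m,\qquad r_m=\mathbb E[v(V)-v(T_m)].$$
The sequence $(r_m)$ is bounded, $r_0>0$, and
$$r_0-r_1=\delta\Lambda r_0. \tag{4}$$

Condition on $T_m$. Apply Lemma 5 to $u=v^{T_m}$, a vector $w$ of least mass dominating $u$, and the independent sets $A=\mathcal U_{m+1}$ and $B=\mathcal U_{m+2}$. This gives
$$\mathbb E\big[u(A)+u(B)-u(A\cup B)\mid T_m\big]\le(\delta^2+4\gamma\delta^2)\,w(V)\le\kappa\Lambda\delta^2\,u(V).$$
Put $\theta=\delta\sqrt{\kappa\Lambda}>0$. Taking expectations, we obtain
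$$r_m-2r_{m+1}+r_{m+2}\le\theta^2r_m.$$
In terms of $z_m=r_{m+1}-(1-\theta)r_m$, this says $z_{m+1}\le(1+\theta)z_m$. If $z_0<0$ then $z_m\to-\infty$, contradicting boundedness. Hence $r_0-r_1\le\theta r_0$. By (4), $\Lambda\le\sqrt{\kappa\Lambda}$, so $\Lambda\le\kappa$. $\square$

**Corollary 6.** Let $R$ be a symmetric nonnegative matrix with zero diagonal. Suppose that, for a game $v$, the left side of (2) is always at most $2R_{ij}\sqrt{\partial_iv(S)\,\partial_jv(S)}$. Then $v$ is dominated by a vector of mass at most $(1+4\|R\|)\,v(V)$.

*Proof.* Taking a Perron eigenvector on each irreducible block gives a strictly positive vector $y$ with $Ry\le\|R\|y$. The matrix $\Gamma_{ij}=R_{ij}y_j/y_i$ has row sums at most $\|R\|$. Condition (2) follows from $2\sqrt{ab}\le ta+b/t$ with $t=y_j/y_i$. $\square$

## 3. Proof of Theorem 1

If $w$ dominates $v$, then $\mathbb Ev(\mathcal U)\le\delta(\mathcal U)\,w(V)$. If $v$ is invariant under a transitive group, apply this to a uniformly random translate of $U$, which has revealment $|U|/|V|$. So it suffices to check the hypothesis of Corollary 6 for the relevant games.

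Fix $S$ and distinct $i,j\notin S$, and write
$$a=\partial_iv(S),\qquad b=\partial_jv(S),\qquad c=v(S+i+j)-v(S).$$
We must show that $a+b-c\le2R_{ij}\sqrt{ab}$.

**Variance.** Take $v(U)=\operatorname{Var}\mathbb E[f|\mathcal F_U]$. Let $g_i,g_j,g$ be the conditional expectations of $f-\mathbb E[f|\mathcal F_S]$ given $\mathcal F_{S+i}$, $\mathcal F_{S+j}$ and $\mathcal F_{S+i+j}$ respectively. Their squared norms are $a,b,c$, and $\mathbb E[gg_i]=a$, $\mathbb E[gg_j]=b$. Thus
$$0\le\|g-g_i-g_j\|_2^2=c-a-b+2\mathbb E[g_ig_j]\le c-a-b+2\rho_{ij}\sqrt{ab}.$$
This proves (a).

**Entropy.** We use Birkhoff's contraction theorem [Bi] in the following form. If $(Y,Y')$ has a strictly positive law $\pi$ and $\psi>0$, then
$$\operatorname{osc}\log\mathbb E[\psi(Y')\mid Y]\le\tanh(\Delta(\pi)/4)\,\operatorname{osc}\log\psi,$$
where $\operatorname{osc}=\max-\min$. The idea of applying this contraction to an extremizer appears in [GHT].

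**Lemma 7.** Let $\beta\ge\tanh(\Delta(\pi)/4)$ and $t>0$. For every law $\nu\ll\pi$,
$$(1-\beta t)\,D(\nu_1\|\pi_1)+(1-\beta/t)\,D(\nu_2\|\pi_2)\le D(\nu\|\pi),$$
where subscripts denote marginals.

*Proof.* By continuity assume $\beta>0$. Put $p=1-\beta t$ and $q=1-\beta/t$. If $p\le0$ or $q\le0$, the claim holds because taking a marginal decreases relative entropy. Otherwise $p,q\in(0,1)$ and $\beta<1$, so $\pi$ is strictly positive.

Maximize $\mathbb E_\pi[\varphi(Y)\psi(Y')]$ over the compact set of $\varphi,\psi\ge0$ with $\mathbb E\varphi^{1/p}=\mathbb E\psi^{1/q}=1$. By the equality case of Hölder's inequality, a maximizer satisfies
$$\varphi^{(1-p)/p}\propto\mathbb E[\psi\mid Y],\qquad\psi^{(1-q)/q}\propto\mathbb E[\varphi\mid Y'].$$
In particular both functions are strictly positive. Birkhoff's theorem gives
$$\tfrac{1-p}{p}\operatorname{osc}\log\varphi\le\beta\operatorname{osc}\log\psi,\qquad\tfrac{1-q}{q}\operatorname{osc}\log\psi\le\beta\operatorname{osc}\log\varphi.$$
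Since $(1-p)(1-q)/(pq)>\beta^2$, both functions are constant, and the maximum is 1.

Now take $\varphi=(d\nu_1/d\pi_1)^p$ and $\psi=(d\nu_2/d\pi_2)^q$. The variational formula for relative entropy gives
$$pD(\nu_1\|\pi_1)+qD(\nu_2\|\pi_2)=\mathbb E_\nu\log(\varphi\psi)\le D(\nu\|\pi)+\log\mathbb E_\pi[\varphi\psi]\le D(\nu\|\pi).\qquad\square$$

Take $v(U)=D(\nu_U\|\mu_U)$. Apply Lemma 7 to the conditional laws of $(X_i,X_j)$ given $X_S=x_S$ under $\nu$ and $\mu$, and average over $x_S\sim\nu_S$. By the chain rule,
$$a+b-c\le\tau_{ij}(ta+b/t)\qquad\text{for all }t>0. \tag{5}$$
Inequality (5) is linear in $v$. With $Z=f(X)$, it therefore also holds for the game
$$v(U)=I(Z:X_U)=\sum_z\mathbb P(Z=z)\,D\big(\mu(\cdot\mid Z=z)_U\,\big\|\,\mu_U\big).$$
Optimizing over $t$ and applying Corollary 6 proves (b). $\square$

## 4. Proof of Theorem 2

We use the inequality of Ding, Song and Sun [DSS, Corollary 1.3]: for every field $h\in[-\infty,\infty]^V$,
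$$\operatorname{Cov}_h(\sigma_i,\sigma_j)\le G_{ij}. \tag{6}$$
Infinite fields represent conditioning on spins.

Condition on any set of spins other than $i,j$. The law of $(\sigma_i,\sigma_j)$ is then proportional to $\exp(K\sigma_i\sigma_j+a\sigma_i+b\sigma_j)$ for some real $K,a,b$. Adding the fields $-a,-b$ at $i,j$ makes the covariance equal to $\tanh K$. By the FKG inequality and (6), $0\le\tanh K\le G_{ij}$.

This law has $\Delta=4K$, so $\tau_{ij}\le G_{ij}$. Hence $\|\tau\|\le\|G-\mathrm{Id}\|=\chi-1$, which proves the entropy statement. Under the same conditioning we also have
$$0\le\mathbb P(\sigma_j=1\mid\sigma_i=1)-\mathbb P(\sigma_j=1\mid\sigma_i=-1)=\frac{\sinh2K}{\cosh2b+\cosh2K}\le\tanh K\le G_{ij}. \tag{7}$$

**Upper bound.** We combine (7) with the classical Dobrushin, or path coupling, method of bounding eigenvalues. Let $o_j(f)$ be the largest change in $f$ caused by flipping spin $j$.

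Consider two configurations on $U$ that differ only at $i\in U$. The corresponding conditional measures are stochastically ordered. Under a monotone coupling they disagree at $j$ with probability at most $G_{ij}$, by (7) and $G_{ii}=1$. Therefore
$$o_i(\mathbb E[f|\mathcal F_U])\le\mathbf 1_{\{i\in U\}}\sum_jG_{ij}\,o_j(f).$$

The operator $Tf=\sum_U\mathbb P(\mathcal U=U)\,\mathbb E[f|\mathcal F_U]$ is self-adjoint and positive semidefinite on the mean-zero functions. Let $\lambda$ be its largest eigenvalue there, with eigenfunction $g$. The last display gives $\lambda\,o(g)\le\delta(\mathcal U)\,G\,o(g)$ coordinatewise. As $g$ is nonconstant, $o(g)\ne0$, and so $\lambda\le\chi\delta(\mathcal U)$. For mean-zero $f$ we have $\mathbb E\operatorname{clue}(f\mid\mathcal U)=\langle f,Tf\rangle/\langle f,f\rangle\le\lambda$. This proves (a). Taking a random translate of $U$ gives the upper bound in (c).

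**Lower bounds.** Let $h=0$, and let $y\ge0$ be a unit vector with $Gy=\chi y$. Put $f=\sum_iy_i\sigma_i$ and $g_U=\sum_{i\in U}y_i\sigma_i$. Let $\mathcal U$ be a uniform $k$-subset of $V$, and $\delta=k/|V|$. Averaging over both the spins and $\mathcal U$,
$$\operatorname{Var}f=\chi,\qquad\mathbb E[fg_{\mathcal U}]=\delta\chi,\qquad\mathbb E[g_{\mathcal U}^2]\le\delta+\delta^2(\chi-1).$$
Since $g_U$ is $\mathcal F_U$-measurable, Cauchy–Schwarz gives
$$\mathbb E\operatorname{clue}(f\mid\mathcal U)\ge\frac{(\delta\chi)^2}{\chi\,\mathbb E[g_{\mathcal U}^2]}\ge\frac{\delta\chi}{1+\delta\chi}.$$
In the transitive case we may take $y$ constant. Then $f$ is invariant, and (c) follows.

For $k=1$ we have $\mathbb E[g_{\mathcal U}^2]=\delta$, so equality holds in (a).

Finally, the squared correlation of two $\pm1$ variables is the product of their two regression slopes. So (7) gives $\rho_{ij}\le G_{ij}$ for $i\neq j$. When $h=0$, the choice $S=\emptyset$ gives equality, and hence $\|\rho\|=\chi-1$. This proves (b). $\square$

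## 5. Proof of Theorem 3

Write $f=f_n$ and let $Q$ be the rectangle. We may assume $n$ is large. By the RSW theorem, $\operatorname{Var}f\ge c$. Identify each bit with a point of the plane (a site or an edge midpoint), and let $\mathcal I$ be the set of bits of $Q$. Distances are in the $\ell^\infty$ norm, and $B(x,s)$ is the closed box of radius $s$ about $x$. Constants depend only on the lattice.

### 5.1 Standard input

We need three arm events between radii $s$ and $t$:

- four alternating arms in the plane, with probability $\alpha_4(s,t)$;
- three alternating arms in a half-plane, with probability $\alpha_3^+(s,t)$;
- two arms of opposite colours in a quadrant, with probability $\alpha_2^{++}(s,t)$.

There is $\xi\in(1,2)$ such that
$$\alpha_4(s,t),\ \alpha_3^+(s,t),\ \alpha_2^{++}(s,t)\le C(s/t)^\xi\qquad(1\le s\le t), \tag{8}$$
and on the triangular lattice we may take $\xi=5/4$. The sources are as follows.

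On both lattices $\alpha_3^+\asymp(s/t)^2$ [LSW, Appendix A]. On the triangular lattice, $\alpha_4\asymp(s/t)^{5/4}$ by [DGLZ] and quasi-multiplicativity, and $\alpha_2^{++}=(s/t)^{2+o(1)}$ by conformal invariance (see [GPS, Section 4.3]).

On $\mathbb Z^2$ one has $\alpha_4\le C(s/t)^{1+c}$ [GPS, (2.6)]. Two arms in each of two adjacent quadrants, suitably ordered, make four alternating arms in a half-plane. So independence, Reimer's inequality and the RSW one-arm bound give $(\alpha_2^{++})^2\le C(s/t)^{2+c}$.

A central square of side $r\le n/2$ has clue of order $\alpha_4(r,n)^2$ [GPS, Section 3]. This gives the lower bound in Theorem 3. It remains to prove
$$\operatorname{Var}\mathbb E[f|\mathcal F_U]\le C(|U|/n^2)^\xi\qquad\text{for all }U\subseteq\mathcal I. \tag{9}$$

Let $\operatorname{Piv}(x,s)$ be the event that $f$ is not determined by the bits outside $B(x,s)$. For $s\le t$, let $P(x;s,t)$ be the event that $\operatorname{Piv}(x,s)$ can be made to hold by changing only bits outside $B(x,t)$. This event depends only on the bits in $B(x,t)\setminus B(x,s)$, and
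$$\operatorname{Piv}(x,s)\subseteq P(x;s,t)\subseteq P(x;s',t')\qquad(s\le s'\le t'\le t).$$

For $x\in\mathcal I$, let $a(x)$ and $b(x)$ be its distances to the nearest vertical and nearest horizontal side of $Q$. Fix a large constant $s_0$. Call $(s,t)$ *regular at $x$* if $s_0\le s<t\le n/3$ and neither $a(x)$ nor $b(x)$ lies in $(s/2,2t)$.

For a regular pair, let $H\supseteq Q$ be the plane, half-plane or quadrant bounded by those sides of $Q$ that pass within $s/2$ of $x$. A pivotal box is joined to the left and right sides by open paths, and to the top and bottom by closed (dual) paths. Thus $P(x;s,t)$ forces four, three or two alternating arms, respectively, to cross the annulus inside $H$.

Removing $(a(x)/2,2a(x))$ and $(b(x)/2,2b(x))$ from $[\max(s,s_0),n/3]$ leaves at most three regular intervals, whose ratios multiply to at least $cn/s$. By independence and (8),
$$\mathbb P(\operatorname{Piv}(x,s))\le C(s/n)^\xi\qquad(s\ge1). \tag{10}$$

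### 5.2 Sparse sets cannot predict pivotality

For a set of bits $W$ and an event $E$, put
$$N_W(E)=\mathbb E\big[\mathbb P(E\mid\mathcal F_W)^2\big].$$
This is increasing in $E$. It is multiplicative over events that depend on disjoint sets of bits.

**Lemma 8.** There are $\eta\in(0,1)$ and $C$ with the following property. If $x\in\mathcal I$, $1\le s\le t\le n/3$, and $|W\cap B(x,r)|\le\eta r^2$ for all $r\ge s$, then
$$N_W(P(x;s,t))\le C(s/t)^2.$$

*Proof.* Let $M\ge\max(8,s_0)$, and let $(r,Mr)$ be regular at $x$ with $r\ge s$. Let $H$ be the associated region, and let $A$ be the corresponding arm event in $H$ from $B(x,2r)$ to $\partial B(x,Mr/2)$. By (8), $\mathbb P(A)\le CM^{-\xi}$.

Let $Z$ be the set of lattice vectors $z$ with $|z|\le r/2$ and $H\subseteq H+z$. In each of the three cases $|Z|\ge cr^2$. For $z\in Z$, the translated event $A+z$ asks for arms across a smaller annulus in a larger region. Hence
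$$P(x;r,Mr)\subseteq A+z\qquad\text{for every }z\in Z.$$

Put $W'=W\cap B(x,Mr)$. For $z$ uniform in $Z$, the random set $W'-z$ has revealment at most $|W'|/|Z|\le C\eta M^2$. Applying (1) to $\mathbf 1_A$ gives
$$N_W(P(x;r,Mr))=N_{W'}(P(x;r,Mr))\le\frac1{|Z|}\sum_{z\in Z}N_{W'-z}(A)\le CM^{-2\xi}+C\eta M^2.$$
Since $\xi>1$, we can fix $M$ large, and then $\eta$ small, so that the right side is at most $M^{-2}$.

Among the pairs $(sM^k,sM^{k+1})$ with $k\ge0$ and $sM^{k+1}\le t$, at most five are not regular. Multiplying the bounds over the regular ones proves the lemma. $\square$

### 5.3 Fourier weight at a given diameter

Recall that $\operatorname{Var}\mathbb E[f|\mathcal F_U]=\sum_{\emptyset\ne S\subseteq U}\hat f(S)^2$. For $d=1,2,4,\dots$, let $\mathcal S_d$ be the family of nonempty $S\subseteq\mathcal I$ with $d\le1+\operatorname{diam}S<2d$. Only $d\le n+O(1)$ occurs.

**Lemma 9.** If $x\in\mathcal I$ and $W\subseteq\mathcal I\cap B(x,3d)$, then
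$$\sum_{S\in\mathcal S_d,\ S\subseteq W}\hat f(S)^2\le C\Big(\frac dn\Big)^{2\xi}\frac{|W|^2}{d^4}.$$

*Proof.* The function $\mathbb E[f|\mathcal F_{B(x,3d)}]$ takes values in an interval of length $\mathbb P(\operatorname{Piv}(x,3d))$. By (10), the sum is at most $C(d/n)^{2\xi}$. This suffices when $|W|\ge\eta(d/100)^2$. So assume $1\le|W|<\eta(d/100)^2$. In particular, $d>100$.

For $u\in W$ put
$$s(u)=\max\{r>0:|W\cap B(u,r)|\ge\eta r^2\}\in[1,d/100].$$
Go through $W$ in nonincreasing order of $s(u)$, keeping $u$ if $B(u,s(u))$ is disjoint from the boxes already kept. This gives centres $u_k$ and radii $s_k$ such that the boxes $D_k=B(u_k,2s_k)$ cover $W$, and
$$\sum_ks_k^2\le|W|/\eta. \tag{11}$$
By maximality of $s_k$, Lemma 8 applies to $P_k=P(u_k;2s_k,d/4)$. It gives $N_W(P_k)\le C(s_k/d)^2$.

Every $S\in\mathcal S_d$ contained in $W$ meets two boxes $D_k,D_l$ with $|u_k-u_l|>d/2$. Fix such a pair. We bound its contribution by the joint pivotality method of [GPS]. Let $\mathsf E_k$ denote averaging over the bits in $D_k$, and put
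$$g=(\mathrm{Id}-\mathsf E_k)(\mathrm{Id}-\mathsf E_l)f.$$
The Fourier expansion of $g$ consists of the terms of $f$ whose index set meets both $D_k$ and $D_l$. Also $|g|\le2$.

The boxes $B(u_k,d/4)$ and $B(u_l,d/4)$ are disjoint and lie in $B(x,4d)$. If $P_k$ fails, then $f$ does not depend on the bits in $D_k$, whatever the bits in $D_l$ are, so $g=0$. Likewise $g=0$ if $P_l$ fails or if $\operatorname{Piv}(x,4d)$ fails.

These three events depend on disjoint sets of bits, and the last is independent of $\mathcal F_W$. Therefore
$$\sum_{\substack{S\subseteq W\\ S\text{ meets }D_k\text{ and }D_l}}\hat f(S)^2=\big\|\mathbb E[g|\mathcal F_W]\big\|_2^2\le4N_W(P_k)\,N_W(P_l)\,\mathbb P(\operatorname{Piv}(x,4d))^2\le C\frac{s_k^2s_l^2}{d^4}\Big(\frac dn\Big)^{2\xi}.$$
Sum over the pairs $k,l$ and use (11). $\square$

### 5.4 Summing over diameters

For each $d$, choose a maximal $d$-separated subset $Y_d\subseteq U$. Every $S\in\mathcal S_d$ contained in $U$ lies in $B(x,3d)$ for some $x\in Y_d$. These boxes have bounded overlap, and each contains $O(d^2)$ bits. Hence
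$$\sum_{x\in Y_d}|U\cap B(x,3d)|^2\le C|U|\min(|U|,d^2).$$
By Lemma 9, with $d$ running over powers of two,
$$\operatorname{Var}\mathbb E[f|\mathcal F_U]\le\frac{C}{n^{2\xi}}\Big(|U|\sum_{d^2\le|U|}d^{2\xi-2}+|U|^2\sum_{d^2>|U|}d^{2\xi-4}\Big)\le C\,\frac{|U|^\xi}{n^{2\xi}}.$$
The last step uses $1<\xi<2$. This proves (9), and with it Theorem 3. $\square$
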